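# The sandpile monoid is a complete invariant for sandpile algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Hazrat proved that every conical sandpile monoid is the monoid of finitely generated projective modules over a weighted Leavitt path algebra, the sandpile algebra of the graph. We strengthen this realisation theorem to a classification theorem. Two sandpile algebras are Morita equivalent if and only if their monoids are isomorphic, and they are isomorphic if and only if their pointed monoids are. Every isomorphism of monoids lifts, over every commutative coefficient ring. We also extend the identification of the sandpile group with $K_0$ to all higher $K$-groups.

## 1. Introduction

Graphs are finite and directed, and monoids are commutative. In a monoid, $a\le b$ means $b=a+c$ for some $c$.

A *vertex weighted graph* $(E,w)$ has a positive integer $w(v)$ at each non-sink vertex $v$. Put $a_v=\sum_{s(e)=v}r(e)$ and
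$$M_{(E,w)}=\langle E^0\mid w(v)v=a_v\ \ (v\text{ not a sink})\rangle,\qquad 1_E=\sum_{v\in E^0}v .$$
The weighted Leavitt path algebra $L=L_k(E,w)$ is recalled in §2. Write $\mathcal V(L)$ for its monoid of finitely generated projective modules. For a field $k$, Bergman's theory [Be] gives an isomorphism ([H, Theorem 5.21], [AH, §5])
$$M_{(E,w)}\cong\mathcal V(L_k(E,w)),\qquad v\mapsto[vL].\tag{1}$$

A *sandpile graph* $E$ has a unique sink, which is reachable from every vertex. Give $E$ the balanced weight $w(v)=|s^{-1}(v)|$. The sandpile monoid $\mathrm{SP}(E)$ is obtained from $M_{(E,w)}$ by setting the sink equal to $0$. Its group completion is the sandpile group $\mathcal G(E)$. Let $\overline{\mathrm{SP}}(E)$ be its quotient by its group of units. Thus $\overline{\mathrm{SP}}(E)=\mathrm{SP}(E)$ when $\mathrm{SP}(E)$ is conical.

Let $E/S$ be obtained from $E$ by deleting the vertices that connect to no cycle, and let $w_r$ be the restriction of $w$. The *sandpile algebra* is $\mathcal S_k(E)=L_k(E/S,w_r)$.

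### Previous results

The main theorem of Abrams and Hazrat [AH, Theorem 6.1] states that, for a field $k$,
$$\overline{\mathrm{SP}}(E)\cong M_{(E/S,w_r)}\cong \mathcal V(\mathcal S_k(E)).\tag{2}$$
These maps send $1_E$ to $[\mathcal S_k(E)]$. In the conical case it follows that $\mathcal G(E)\cong K_0(\mathcal S_k(E))$.

This leaves open how much of the algebra the monoid determines. The best results known to me are the following.

- Hazrat and Nam [HN2] showed that the sandpile monoid determines the lattice of ideals generated by vertices. In [HN1] they described the unital algebras that are Morita equivalent to sandpile algebras.
- Damalerio, Hazrat and Nam [DHN] showed that pointed order-preserving maps of graded Grothendieck groups lift to *homomorphisms* of vertex weighted Leavitt path algebras. They also classified the one-vertex algebras $L_k(n,n+m)$ by that invariant.
- For unweighted graphs, Abrams, Louly, Pardo and Smith [ALPS] proved that purely infinite simple algebras with the same pointed $K_0$ are isomorphic, provided the determinants $\det(I-A_E)$ have the same sign. Whether this proviso is needed is the open algebraic Kirchberg–Phillips question. Earlier, Abrams, Ánh and Pardo [AAP] classified the matrix rings over $L_k(1,n)$.

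The unweighted theory reaches few sandpile monoids: by [AH, §6], only direct sums of the monoids $\langle x\mid nx=x\rangle$.

### New results

**Theorem A.** *Let $E,F$ be sandpile graphs and $k$ a field.*

1. *$\mathcal S_k(E)$ and $\mathcal S_k(F)$ are Morita equivalent if and only if $\overline{\mathrm{SP}}(E)\cong\overline{\mathrm{SP}}(F)$.*
2. *They are isomorphic if and only if there is such an isomorphism taking $1_E$ to $1_F$.*

*Every monoid isomorphism in 1 is induced by a Morita equivalence, and every one in 2 is induced by a $*$-isomorphism of $k$-algebras.*

So (2) gives a bijection between isomorphism classes of conical sandpile monoids and Morita classes of sandpile algebras. No simplicity or determinant hypothesis is needed.

We prove a more general statement. Call $(E,w)$ *dissipative* if there is $h:E^0\to\mathbb R_{>0}$ such that
$$\sum_{s(e)=v}h(r(e))<w(v)h(v)\quad\text{for every non-sink vertex }v.\tag{3}$$
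Sinks are allowed, and $M_{(E,w)}$ may be infinite.

**Theorem B.** *Let $(E,w)$ and $(F,w')$ be dissipative, let $\varphi:M_{(E,w)}\to M_{(F,w')}$ be an isomorphism, and let $k$ be a commutative unital ring. There is a $k$-linear Morita equivalence from $L_k(E,w)$ to $L_k(F,w')$ that sends each vertex module $vL_k(E,w)$ to a sum of vertex modules representing $\varphi(v)$. If $\varphi(1_E)=1_F$, it is induced by a $*$-isomorphism of $k$-algebras.*

The inequality in (3) cannot be weakened to $\le$. A single sink and a single loop of weight $1$ both have monoid $\mathbb N$, but their algebras are $k$ and $k[x,x^{-1}]$. Nor can the monoid be replaced by the sandpile group. The sandpile algebras $L_k(1,2)$ and $L_k(2,3)$ both have $K_0=0$, but their monoids have orders $2$ and $3$.

As a complement, we extend the $K_0$ statement of [AH] to all degrees by localisation methods. The unweighted analogue is due to Ara, Brustenga and Cortiñas [ABC].

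**Theorem C.** *Let $k$ be a field, $(E,w)$ dissipative, $L=L_k(E,w)$ and $G=K_0(L)$. For $n\ge1$ there is an exact sequence*
$$0\to G\otimes K_n(k)\to K_n(L)\to \mathrm{Tor}_1^{\mathbb Z}(G,K_{n-1}(k))\to0 .$$
*For a conical sandpile graph this applies to $L=\mathcal S_k(E)$, with $G\cong\mathcal G(E)$. For an arbitrary sandpile graph with its balanced weight it applies to $L=L_k(E,w)$, with $G\cong\mathbb Z\oplus\mathcal G(E)$.*

**Method.** Any two finite presentations of a monoid are related by Tietze transformations. However, adding a redundant relation changes the associated algebra, as the example of $k$ and $k[x,x^{-1}]$ shows. Our main task is to connect two dissipative presentations without ever adding or removing a redundant relation (Theorem 2.2).

## 2. Presentations and moves

A *presentation* $P=(X;R)$ consists of a finite set $X$ and a finite family $R$ of pairs $(p,q)$ of nonzero elements of $\mathbb N^X$. Let $M(P)$ be the monoid it presents, and $[a]$ the class of $a\in\mathbb N^X$. The class of $0$ is $\{0\}$.

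We allow three *moves*.

- **(M1)** Interchange the two sides of a relation.
- **(M2)** Replace $(p,q)$ by $(p,q')$, where $q$ and $q'$ are congruent modulo the *other* relations.
- **(M3)** Adjoin a new generator $z$ and a relation $(z,a)$ with $0\ne a\in\mathbb N^X$, or undo such a step.

Each move induces a canonical isomorphism of monoids.

For two families of relations on $X$, write $R\approx R'$ if they are connected by moves that never delete an element of $X$. Then $R$ and $R'$ generate the same congruence. The relation $\approx$ is preserved when the same further generators and relations are added to both presentations.

For a word $a=(x_1,\dots,x_n)$ in $X$, put $e(a)=\mathrm{diag}(x_1,\dots,x_n)$. Regard each side of a relation as a word by ordering its terms. Let $A(P)$ be the $k$-algebra with $k$-linear involution that is universal for the following data:

- pairwise orthogonal self-adjoint idempotents $x\in X$ with sum $1$;
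- for each relation $(p,q)$, the entries of a matrix $W=e(p)We(q)$ with $WW^*=e(p)$ and $W^*W=e(q)$.

These are the hypergraph algebras of [P1]. For $P=(E^0;\,(w(v)v,a_v)_v)$ this is the definition of $L_k(E,w)$: the matrix at $v$ is $(e_i)_{1\le i\le w(v),\,e\in s^{-1}(v)}$.

Let $\mathcal C(P)$ be the category whose objects are the words in $X$, and whose morphisms $b\to a$ are the matrices $m=e(a)me(b)$ over $A(P)$. It is the category of finite sums of the modules $xA(P)$.

If $[a]=[b]$, there is a unitary morphism $b\to a$. Indeed, a derivation of this equality gives a product of permutation matrices and blocks $W\oplus e(c)$ or $W^*\oplus e(c)$. Only the relations used in the derivation occur in this product.

Call an isomorphism $\varphi:M(P)\to M(P')$ *realised* if there is a fully faithful $k$-linear $*$-preserving functor $\mathcal F:\mathcal C(P)\to\mathcal C(P')$ with $[\mathcal Fa]=\varphi[a]$ for all $a$. The next lemma is in the spirit of Preusser's moves for Bergman algebras [P2].

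**Lemma 2.1.** *Every isomorphism induced by a sequence of moves is realised.*

*Proof.* Composites of realised isomorphisms are realised. So are inverses. To see this, choose for each word $b$ in $X'$ a word $\mathcal F'b$ of class $\varphi^{-1}[b]$ and a unitary $\Theta_b:\mathcal F\mathcal F'b\to b$. For $m:b\to c$ put $\mathcal F'm=\mathcal F^{-1}(\Theta_c^*m\Theta_b)$. It therefore suffices to treat single moves, and (M3) in one direction.

For (M1), exchange $W$ and $W^*$.

For (M2), choose a unitary $\Theta:q'\to q$ built from the other relations. Fix all other generators and send $W'\mapsto W\Theta$. This defines a $*$-isomorphism $A(P')\to A(P)$, with inverse $W\mapsto W'\Theta^*$.

For (M3), let $a=(x_1,\dots,x_n)$, and let $(u_1,\dots,u_n)$ be the new row matrix. Put $u_0=x_0=\sum_{x\in X}x$. Then
$$u_l^*u_m=\delta_{lm}x_l\quad(0\le l,m\le n),\qquad z=\sum_{l\ge1}u_lu_l^*.$$
We must show that the natural map $\iota:A(P)\to u_0A(P')u_0$ is bijective.

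The span of the sets $u_l\,\iota(A(P))\,u_m^*$ is a subalgebra containing all the generators, so it equals $A(P')$. Multiplying by $u_0$ on both sides proves surjectivity.

For injectivity, use the matrix units $E_{lm}$, $0\le l,m\le n$, of $M_{n+1}(A(P))$. Send each old generator $g$ to $gE_{00}$, send $u_l$ to $x_lE_{l0}$ for $l\geq1$, and send $z$ to $\sum_{l\ge1}x_lE_{ll}$. The defining relations hold in the corner determined by $\mathrm{diag}(x_0,\dots,x_n)$. The composite of the resulting homomorphism with $\iota$ is $b\mapsto bE_{00}$, which is injective. ∎

A *height* on a monoid is a homomorphism to $\mathbb R$ that is positive on all nonzero elements. A *toppling presentation* has relations $(d_xx,a_x)$, one for each $x$ in some subset of $X$, and admits a height $h$ on $\mathbb N^X$ with $h(a_x)<h(d_xx)$ for all these $x$. These are exactly the presentations of dissipative graphs.

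**Theorem 2.2.** *Every isomorphism between the monoids of two toppling presentations is induced by a finite sequence of moves.*

The proof occupies §§3–5.

## 3. Toppling systems over a base

For the induction, we need to allow the copy of $\mathbb N$ at a vertex to be replaced by a more general monoid.

A *ray* is a nonzero cancellative monoid that admits a height, and in which any two nonzero elements have a common positive multiple. A ray $N$ has the following properties:

- $\le$ is a partial order;
- any two heights are proportional;
- every element lies below a multiple of any given nonzero element;
- the group completion $\mathrm{gp}(N)$ has rank one.

The following construction is a version of the gluing of numerical semigroups [De].

**Lemma 3.1.** *Let $N_1,N_2$ be rays, and let $\alpha\in N_1$ and $\beta\in N_2$ be nonzero. Then $(N_1\oplus N_2)/(\alpha=\beta)$ is a ray.*

*Proof.* Congruent pairs differ by an element of $\mathbb Z(\alpha,-\beta)$ in $\mathrm{gp}(N_1)\oplus\mathrm{gp}(N_2)$. Conversely, if $x=x'+n\alpha$ and $y'=y+n\beta$ with $n\ge0$, then $(x,y)$ and $(x',y')$ are congruent. So the quotient embeds in a group.

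Heights on $N_1$ and $N_2$, scaled to agree on $\alpha$ and $\beta$, give a height on the quotient. Every nonzero element has a positive multiple that is a positive multiple of $\alpha$. ∎

A *base* on $X$ consists of a partition $X=\bigsqcup_{i\in I}X_i$ and, for each $i$, a family $T_i$ of $|X_i|-1$ relations on $X_i$ presenting a ray $N_i$. Put $T=\bigsqcup T_i$ and $B=\bigoplus N_i$. For $D\subseteq I$, define $X_D$, $T_D$ and $B_D$ using only the indices in $D$. The *support* of $b\in B$ is the set of $i$ with $b_i\ne0$.

A *system* $R$ over this base consists of pairs
$$(\delta_i,a_i),\qquad 0\ne\delta_i\in N_i,\quad 0\ne a_i\in B,$$
one for each $i$ in a set of *active* indices, such that some height $h$ on $B$ satisfies $h(a_i)<h(\delta_i)$ for all active $i$. For inactive $i$ we put $\delta_i=\infty$, a symbol larger than every element of $N_i$.

Lifting the pairs to $\mathbb N^X$ and adding $T$ gives a presentation. Different lifts are related by (M1) and (M2), so $R\approx R'$ makes sense for systems.

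*Toppling at $i$* replaces $c+\delta_i$ by $c+a_i$. An element of $B$ is *stable* if no toppling applies to it. The system is *reduced* if every $a_i$ is stable. Let $\sim$ be the congruence on $B$ generated by $R$, and put $M=B/{\sim}$.

**Lemma 3.2.**

(a) *Each class contains exactly one stable element. Every maximal sequence of topplings in the class ends at that element.*

(b) *There is a reduced system $R'\approx R$ with the same $\delta_i$.*

(c) *The multiset of classes $[\delta_i]\in M$, for $i$ active, depends only on $B$ and $\sim$.*

Part (c) adapts the standard invariance of the degrees of minimal relations.

*Proof.* Only finitely many elements of $B$ have height below a given bound. Hence toppling terminates.

In the monoid algebra $\mathbb Q[B]$, with basis $(y^b)_{b\in B}$, put $f_i=y^{\delta_i}-y^{a_i}$. The $f_i$ generate the kernel $J$ of $\mathbb Q[B]\to\mathbb Q[M]$. By cancellativity, every $b\in B$ is uniquely of the form $c+\sum n_i\delta_i$ with $c$ stable. Moreover,
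$$y^c\prod f_i^{n_i}=y^{c+\sum n_i\delta_i}+\text{terms of smaller height}.$$
So the products $y^c\prod f_i^{n_i}$, with $c$ stable, form a basis of $\mathbb Q[B]$. Those with $\sum n_i\ge1$ span $J$, and those with $\sum n_i\ge2$ span $J^2$. In particular the stable monomials are linearly independent modulo $J$. This proves (a).

It also follows that $J/J^2$ is free over $\mathbb Q[M]$ on the $f_i$. Let $\mathfrak m$ be the ideal spanned by the $y^b$ with $b\ne0$. Since $J\subseteq\mathfrak m$, the $f_i$ form a $\mathbb Q$-basis of $J/\mathfrak mJ$.

Grade $\mathbb Q[B]$ by $M$, giving $y^b$ degree $[b]$. Both $J$ and $\mathfrak mJ$ are graded subspaces, and $f_i$ has degree $[\delta_i]$. Thus the number of $i$ with $[\delta_i]=m$ is $\dim(J/\mathfrak mJ)_m$. This proves (c).

For (b), every element obtained by toppling $a_i$ has height less than $h(\delta_i)$. So the stabilisation of $a_i$ never uses relation $i$. We may therefore replace each $a_i$ in turn by its stabilisation, using (M2). The same height still works. ∎

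## 4. Presentations with large relations

The *vector* of a relation $(p,q)$ is $q-p$. A move (M2) changes one vector by an integer combination of the others. The next lemma gives a converse when the relations are large. It is in the spirit of the positive matrix equivalences of Franks [F] and Boyle [Bo].

Fix the following data:

- a finite set $Y$ and a family $\Phi$ of relations on $Y$;
- nonzero elements $\mu_1,\dots,\mu_m\in\mathbb N^Y$, where $m\ge3$;
- an oriented subgroup $\Lambda\subseteq\mathbb Z^Y$.

Let $\omega$ be the coordinatewise maximum of $\mu_1,\dots,\mu_m$ and $(1,\dots,1)$. Call a tuple $\rho=(\rho_1,\dots,\rho_m)$ *large* if every $\rho_i\ge\omega$, and the vectors of $\Phi$ followed by the $\rho_i$ form a positively oriented basis of $\Lambda$. Put
$$R(\rho)=\Phi\cup\{(\mu_i,\mu_i+\rho_i):1\le i\le m\}.$$

**Lemma 4.1.** *If $\rho$ and $\rho'$ are large, then $R(\rho)\approx R(\rho')$.*

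*Proof.* Let $\Lambda_\Phi$ be the subgroup generated by the vectors of $\Phi$.

*Case 1: the tuples differ only in position $i$.* Since the orientations agree, $\rho_i'-\rho_i$ is an integer combination of the vectors of the other relations. Hence $\mu_i+\rho_i+c$ and $\mu_i+\rho'_i+c$ are congruent modulo those relations whenever all coordinates of $c$ are large enough.

Take $j\ne i$ and $c=n\rho_j$ with $n$ large. Both $\mu_i+\rho_i$ and $\mu_i+\rho_i'$ are $\ge\mu_j$. Relation $j$ therefore makes each of them congruent to itself plus $c$. So a single move (M2) suffices.

*Case 2: $\rho_j=\rho'_j$ for some $j$.* The remaining entries give two equally oriented bases of $\Lambda/(\Lambda_\Phi+\mathbb Z\rho_j)$. Since $\mathrm{SL}_{m-1}(\mathbb Z)$ is generated by elementary matrices, these are joined by a chain of equally oriented bases, changing one entry at a time.

Every element of the quotient has a lift $\ge\omega$, obtained by adding a multiple of $\rho_j$. So the chain lifts to a chain of large tuples that starts at $\rho$ and changes one entry at a time. At its end, replace the chosen lifts one at a time by the entries of $\rho'$. Case 1 applies to every step.

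*Case 3: the general case.* In $\Lambda/\Lambda_\Phi\cong\mathbb Z^m$, the images of $\rho_1$ and $\rho_1'$ are primitive and lie in a direct summand of rank at most $2$. Choose $\tau\in\Lambda$ whose image is a basis vector of a complement. After adding a multiple of $\rho_1$, we may assume $\tau\ge\omega$.

Each of the pairs $(\rho_1,\tau)$ and $(\rho'_1,\tau)$ extends to a basis of $\Lambda/\Lambda_\Phi$. Fix the orientations by choosing the sign of the third vector. Then add multiples of $\tau$ to the third and later vectors to make them $\ge\omega$. We obtain large tuples
$$\rho,\qquad(\rho_1,\tau,\dots),\qquad(\rho_1',\tau,\dots),\qquad\rho',$$
and Case 2 applies to each consecutive pair. ∎

## 5. Comparing two systems

**Proposition 5.1.** *If two systems $R=(\delta_i,a_i)$ and $R'=(\delta_i',a_i')$ over the same base generate the same congruence, then $R\approx R'$.*

*Proof.* Put $\Omega=\{i:\delta_i\ne\delta'_i\}$. We use induction on $|I|$ and, for fixed $|I|$, on $|\Omega|$. By Lemma 3.2(b) we may assume both systems are reduced. Let $h,h'$ be heights for them.

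If $\Omega$ is empty, the systems have the same stable elements, and $a_i=a_i'$ by Lemma 3.2(a). So assume $\Omega\ne\emptyset$. Put
$$U=\{i:\delta_i'\text{ is finite and }R\text{-stable}\},\qquad U'=\{i:\delta_i\text{ is finite and }R'\text{-stable}\}.$$
We have $i\notin U$ exactly when $\delta_i\le\delta'_i$, and $i\notin U'$ exactly when $\delta_i'\le\delta_i$. Hence $\Omega=U\cup U'$.

By Lemma 3.2(c), there is a bijection $\sigma$ from the $R'$-active indices in $\Omega$ to the $R$-active indices in $\Omega$ such that $\delta_{\sigma(i)}\sim\delta_i'$. Uniqueness of stable representatives gives
$$a_{\sigma(i)}=\delta'_i\quad\text{if }i\in U,\qquad\qquad a'_i=\delta_{\sigma(i)}\quad\text{if }\sigma(i)\in U'.\tag{4}$$

### Step 1. A relation occurring in opposite directions

Suppose $i\in U$ and $j=\sigma(i)\in U'$. By (4), $R$ contains $(\delta_j,\delta_i')$ and $R'$ contains $(\delta'_i,\delta_j)$. Thus $h(\delta_i')<h(\delta_j)$ and $h'(\delta_j)<h'(\delta_i')$. Heights on a ray are proportional, so $i\ne j$.

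Merge $X_i$ and $X_j$, and move this common relation into $T$. By Lemma 3.1 this gives a base with fewer indices.

The remaining relations of $R$ form a system over the new base. To see this, multiply $h$ on $N_j$ by $h(\delta_i')/h(\delta_j)<1$. The resulting height descends to the new base. It is unchanged on all remaining left sides and is no larger on any right side. The same argument applies to $R'$, with the rescaling on $N_i$. Induction gives $R\approx R'$.

### Step 2. Two cycles

We may now assume $\sigma(U)\cap U'=\emptyset$. Then $\sigma(U)\subseteq U\setminus U'$ and $\sigma^{-1}(U')\subseteq U'\setminus U$. By counting, $U$ and $U'$ are disjoint and $\sigma$ permutes each of them.

Define $\mu_i=\delta_i'$ for $i\in U$, $\mu_i=\delta_i$ for $i\in U'$, and $\mu_i=\delta_i=\delta_i'$ for the other active indices. By (4),
$$R\ni(\delta_i,\mu_{\sigma^{-1}(i)})\quad(i\in U),\qquad R'\ni(\delta_i',\mu_{\sigma(i)})\quad(i\in U').\tag{5}$$

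For $i\in U$, the element $a_i'$ is congruent to, but different from, the $R$-stable element $\mu_i$. So $a_i'\ge\delta_j$ for some $j$. Since $a_i'$ is $R'$-stable, so is $\delta_j$, and hence $j\in U'$. Together with the symmetric argument, this gives:
$$\begin{gathered}\text{for each }i\in U\text{ there is }j\in U'\text{ with }a_i'\ge\mu_j;\\ \text{for each }i\in U'\text{ there is }j\in U\text{ with }a_i\ge\mu_j.\end{gathered}\tag{6}$$
In particular both $U$ and $U'$ are nonempty.

Call $D\subseteq I$ *closed* if $B_D$ is a union of congruence classes. This notion is the same for $R$ and $R'$. In terms of $R$, it says that for every active $i$,
$$i\in D\iff\operatorname{supp}a_i\subseteq D.$$

Choose an orbit $C\subseteq U$ of $\sigma$, and let $D$ be the smallest closed set containing it. By (5), $D$ is obtained from $C$ by successively adjoining active indices $i$ for which $\operatorname{supp}a_i$ lies in the set already built. Fix such an order of adjunction and call it the *$R$-order*.

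Consider the directed graph on $D$ with an arrow $i\to j$ whenever $j\in\operatorname{supp}a_i$. Its only cycle is $C$, and every vertex has a path to $C$. Hence $U\cap D=C$, and $D$ has no proper nonempty closed subset.

By (6), $D$ meets $U'$. By (5) it therefore contains an orbit $C'\subseteq U'$. The smallest closed set containing $C'$ must be $D$. So the same description applies to $R'$ and $C'$: there is an $R'$-order on $D\setminus C'$, and $U'\cap D=C'$. The situation on $D$ is now symmetric in the two systems.

### Step 3. Shortening the cycles

We claim that
$$\delta_j'=t\mu_j\quad\text{for some }j\in C'\text{ and some integer }t\ge2.\tag{7}$$

Let $j$ be the last member of $C'$ in the $R$-order. Let $H$ consist of $C$ and the indices adjoined up to and including $j$. Then $C'\subseteq H$, and $\operatorname{supp}a_i\subseteq H\setminus\{j\}$ for every $i\in H$. So the $R$-stabilisation of an element of $B_H$ changes its $j$-component just by subtracting $\delta_j=\mu_j$ as often as possible.

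For the element $\mu_{\sigma(j)}$, the resulting $j$-component is $0$, whether or not $\sigma(j)=j$. By (5), $\delta_j'$ has the same stabilisation. Thus $\delta_j'$ is a multiple of $\mu_j$. It is neither $0$ nor $\mu_j$, which proves (7).

Suppose $|C'|\ge2$, and put $i=\sigma^{-1}(j)\ne j$. The relations of $R'$ at $i$ and $j$ are
$$(\delta_i',\mu_j),\qquad(t\mu_j,\mu_{\sigma(j)}).$$
Using (M1) and (M2), replace them by
$$(t\delta_i',\mu_{\sigma(j)})\ \text{ at }i,\qquad(\mu_j,\delta_i')\ \text{ at }j.$$

The result is again a system. To see this, choose $\lambda$ with
$$h'(\mu_{\sigma(j)})/t<\lambda h'(\delta_i')<h'(\mu_j).$$
The old relation at $j$ shows that $\lambda$ exists, and the old relation at $i$ shows that $\lambda<1$. Multiplying $h'$ on $N_i$ by $\lambda$ gives a height for the new system.

The index $j$ has now left $\Omega$, and no index has entered it. Induction gives $R\approx R'$. The case $|C|\ge2$ is symmetric.

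We may therefore assume $C=\{v\}$ and $C'=\{v'\}$. By (7) and its symmetric version,
$$R\ni(t\mu_v,\mu_v),\qquad R'\ni(t'\mu_{v'},\mu_{v'}),\qquad t,t'\ge2.\tag{8}$$

### Step 4. Two loops

Let $R_D$ and $R'_D$ be the subsystems indexed by $D$. Since $D$ is closed, they generate the same congruence on $B_D$. We prove $R_D\approx R_D'$ by bringing both into the form required by Lemma 4.1.

Reverse the two relations (8). The relations of $R_D$ become $(\mu_i,b_i)_{i\in D}$, where $b_v=t\mu_v$ and $b_i=a_i$ otherwise. Those of $R'_D$ become $(\mu_i,b'_i)_{i\in D}$, where $b'_{v'}=t'\mu_{v'}$ and $b'_i=a_i'$ otherwise.

*Separating the common relations.* By (6), $[\mu_v]\le[\mu_{v'}]\le[\mu_v]$ in $M$. So
$$\Sigma=\{i\in D:[\mu_v]\le[\mu_i]\}=\{i\in D:[\mu_{v'}]\le[\mu_i]\}$$
contains $v$ and $v'$. We claim that, in $B$,
$$b_i\ge\mu_v\ \text{ and }\ b_i'\ge\mu_{v'}\quad(i\in\Sigma),\qquad\quad b_i=b_i'\quad(i\in D\setminus\Sigma).\tag{9}$$

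For $i\in\Sigma\setminus\{v\}$, the element $b_i$ is the $R$-stabilisation of some $\mu_v+c$. By (8), $R$-toppling preserves the property of being $\ge\mu_v$. Hence $b_i\ge\mu_v$, and this also holds for $i=v$. The assertion about $b'_i$ is symmetric.

For $i\in D\setminus\Sigma$, the element $b_i\in B_D$ is $R$-stable and is not $\ge\mu_v=\delta'_v$. Since $\delta_l\le\delta_l'$ for all $l\in D\setminus\{v\}$, it is also $R'$-stable. So it equals $b_i'$. This proves (9).

Choose lifts to $\mathbb N^{X_D}$, using the same lifts of the $\mu_i$ in both presentations. We can do this so that (9), $b_v=t\mu_v$ and $b'_{v'}=t'\mu_{v'}$ all hold in $\mathbb N^{X_D}$.

By (M3), adjoin to both presentations generators $z,z'$ with relations $(z,\mu_v)$ and $(z',\mu_{v'})$. Put $\mu_z=z$, $\mu_{z'}=z'$, and
$$Y=X_D\cup\{z,z'\},\qquad \Sigma^+=\Sigma\cup\{z,z'\},\qquad\Phi=T_D\cup\{(\mu_i,b_i):i\in D\setminus\Sigma\}.$$
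Both presentations now consist of $\Phi$ and one relation with left side $\mu_i$ for each $i\in\Sigma^+$. Note that $|\Sigma^+|\ge4$.

*The orientations agree.* Each presentation has $|Y|$ relations. Their congruences agree, so their vectors generate the same subgroup $\Lambda\subseteq\mathbb Z^Y$.

Each $N_i$ has rank one and $|T_i|=|X_i|-1$. Hence the vectors of $T_D$ are independent, and the quotient of $\mathbb Q^Y$ by their span has basis $(\mu_i)_{i\in D\cup\{z,z'\}}$.

Express the remaining vectors of the first presentation in this basis. Order the indices by taking $v$ first, then the $R$-order, then $z,z'$. The matrix is triangular, with diagonal $t-1,-1,\dots,-1$. Its determinant is $(-1)^{|D|+1}(t-1)$.

Using the $R'$-order, the determinant for the second presentation is $(-1)^{|D|+1}(t'-1)$. Reordering rows and columns simultaneously does not change a determinant. So the two families of vectors are bases of $\Lambda$ with the same orientation. Declare this orientation positive.

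*Making the relations large.* Let $\omega$ be as in §4 for the family $(\mu_i)_{i\in\Sigma^+}$. Its $z$-coordinate is $1$. We now use only (M2), which preserves the property of being a positively oriented basis.

In the first presentation, make the following changes in order:

1. Using relation $z$, change relation $v$ to $(\mu_v,\ z+(t-1)\mu_v)$.
2. Using relation $v$, change relation $z$ to $(z,\ z+(t-1)\mu_v)$.
3. Using relation $z$ repeatedly, change relation $v$ to $(\mu_v,\ z+n(t-1)\mu_v)$, with $n$ as large as we wish.

Modulo the relations other than $v$ and $z$, every generator other than $z$ lies below a multiple of $\mu_v$. This holds on $X_v$ because $N_v$ is a ray. It passes to each $X_i$ along the $R$-order, using the relation $(\mu_i,b_i)$ and the fact that $N_i$ is a ray. It then holds for $z'$.

Consequently, for large $n$, the element $n(t-1)\mu_v$ is congruent modulo those relations to an element $\ge\mu_v+(\omega-z)$. So relation $v$ can be changed to $(\mu_v,\mu_v+\rho_v)$ with $\rho_v\ge\omega$.

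Using relation $v'$, change relation $z'$ to $(z',b_{v'})$. By (9) and $t\ge2$, every relation indexed by $i\in\Sigma^+\setminus\{v\}$ now has right side $\ge\mu_v$. Relation $v$ allows us to add any multiple of $\rho_v$ to that right side, and thus to make it $\ge\mu_i+\omega$.

We have reached $R(\rho)$ for a large tuple $\rho$. Symmetrically, the second presentation is transformed into $R(\rho')$ with $\rho'$ large. Lemma 4.1 gives $R_D\approx R_D'$.

### Step 5. Conclusion

Replace $R_D$ by $R'_D$ inside $R$, obtaining $R''\approx R$. This is a system: use the height $\varepsilon h'$ on $B_D$ and $h$ on the other rays, where $\varepsilon>0$ is so small that $\varepsilon h'\le h$ on $B_D$.

The left sides of $R''$ and $R'$ differ only on $\Omega\setminus D$, which is smaller than $\Omega$. By induction, $R''\approx R'$. ∎

**Proof of Theorem 2.2.** Let $\varphi:M(P)\to M(P')$ be an isomorphism, where $P$ and $P'$ have disjoint generating sets $X$ and $X'$.

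By (M3), adjoin to $P$ each $x'\in X'$, with a relation $(x',a)$ where $a\in\mathbb N^X$ represents $\varphi^{-1}[x']$. Similarly, adjoin to $P'$ each $x\in X$, using a representative of $\varphi[x]$. These representatives are nonzero. Giving the new generators large heights shows that both enlarged presentations are toppling presentations.

Their congruences on $\mathbb N^{X\sqcup X'}$ agree, since each is the kernel congruence of the map to $M(P')$ given by $x\mapsto\varphi[x]$ and $x'\mapsto[x']$. Apply Proposition 5.1 with the base whose parts are singletons. Finally delete the generators $X$ by (M3). The resulting sequence of moves from $P$ to $P'$ induces $\varphi$. ∎

## 6. The classification

**Proof of Theorem B.** Let $P,P'$ be the presentations of the two graphs. By Theorem 2.2 and Lemma 2.1, $\varphi$ is realised by a functor $\mathcal F:\mathcal C(P)\to\mathcal C(P')$. It is essentially surjective, because $\varphi$ is onto and words of equal class are isomorphic.

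Passing to idempotent completions gives a $k$-linear equivalence of the categories of finitely generated projective modules. This is the required Morita equivalence.

If $\varphi(1_E)=1_F$, choose a unitary $\Theta:\mathcal F(1_E)\to1_F$. Then $m\mapsto\Theta\mathcal F(m)\Theta^*$ is a $*$-isomorphism
$$L_k(E,w)=\mathrm{End}(1_E)\longrightarrow\mathrm{End}(1_F)=L_k(F,w').$$
Extension of scalars along it agrees with $\mathcal F$ on the free module of rank one and its endomorphisms. Hence the two functors agree, up to natural isomorphism, on all finitely generated projective modules. ∎

**Proof of Theorem A.** Let $h(v)$ be $1$ plus the expected time for a random walk from $v$ to reach the sink, each outgoing edge being equally likely. This is finite, and for every non-sink vertex $v$,
$$w(v)h(v)=w(v)+\sum_{s(e)=v}h(r(e)).$$
So $(E,w)$ is dissipative. Passing to $(E/S,w_r)$ only removes terms from the left side of (3), so that graph is dissipative too.

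Theorem B and (2) give the "if" directions and the lifting statements. The converses follow from (2), since $\mathcal V$ is a Morita invariant and a ring isomorphism preserves the class of the ring. ∎

**Corollary 6.1.** *Isomorphism and Morita equivalence of sandpile algebras over a field are decidable, and do not depend on the field. If $\mathcal S_k(E)\cong\mathcal S_k(F)$ as rings for one field $k$, then $\mathcal S_{\mathbb Z}(E)$ and $\mathcal S_{\mathbb Z}(F)$ are $*$-isomorphic. Their enveloping $C^*$-algebras are then isomorphic too.*

*Proof.* The pointed monoid $\overline{\mathrm{SP}}(E)$ is finite and computable by toppling. Apply Theorem A, and then Theorem B with $k=\mathbb Z$. ∎

**Example 6.2.** Let $E$ have two non-sink vertices $u,v$. Let $u$ emit one loop and $n\geq 1$ edges to the sink. Let $v$ emit $b$ edges to $u$ and $a-b$ edges to the sink, where $1\le b\le a$. Then
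$$\mathrm{SP}(E)=\langle u,v\mid (n+1)u=u,\ av=bu\rangle$$
has order $a(n+1)$.

Suppose $bl\equiv1\pmod n$ with $l\ge1$. Then $u=alv$ and $a(n+1)v=av$. Comparing orders gives $\mathrm{SP}(E)\cong\langle v\mid a(n+1)v=av\rangle$, with $1_E=(al+1)v$. The latter is the monoid of the Leavitt algebra $L_k(a,a(n+1))$. Taking endomorphism rings in Theorem B gives
$$\mathcal S_k(E)\cong M_{al+1}\bigl(L_k(a,a(n+1))\bigr).$$

Similarly, if $\gcd(d,n-1)=1$, then $x\mapsto dx$ is an automorphism of $\langle x\mid nx=x\rangle$. In this special case Theorem B recovers the isomorphism $L_k(1,n)\cong M_d(L_k(1,n))$ of [AAP].

## 7. Higher $K$-groups

Besides Quillen's dévissage and additivity theorems, we use the following published results.

**(i)** [Ri] Let $Q_1,\dots,Q_r$ be finite-dimensional modules with $\mathrm{End}(Q_i)=k$ and $\mathrm{Hom}(Q_i,Q_j)=0$ for $i\ne j$. The modules admitting a finite filtration by the $Q_i$ form an exact abelian subcategory, closed under extensions, whose simple objects are the $Q_i$.

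**(ii)** [NR] Let $H\to A$ be the universal localisation at a set of maps between finitely generated projective modules, and suppose $\mathrm{Tor}^H_n(A,A)=0$ for $n>0$. Let $\mathcal R$ be the thick subcategory of perfect complexes generated by these maps. There is a long exact sequence
$$\cdots\to K_n(\mathcal R)\to K_n(H)\to K_n(A)\to K_{n-1}(\mathcal R)\to\cdots\to K_0(H)\to K_0(A).$$
The Tor condition holds when $H$ is hereditary [BD].

**(iii)** [Ba] For a stable $\infty$-category with a bounded $t$-structure, the inclusion of the heart induces isomorphisms on $K_n$ for $n\ge0$.

**Proof of Theorem C.** Put $X=E^0$. By (M3) and (M1), adjoin a copy $\bar x$ of each $x\in X$ with the relation $(x,\bar x)$. By (M2), rewrite the right sides of the original relations in the copies. In the resulting presentation $P$, every relation $(p_j,q_j)$, $1\le j\le r$, has $p_j\in\mathbb N^X$ and $q_j\in\mathbb N^{\bar X}$. By Lemma 2.1, $A(P)$ is Morita equivalent to $L$.

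Let $H$ be the path algebra of the quiver on $X\sqcup\bar X$ whose arrows are the entries of the matrices $W_j$. All arrows go from $X$ to $\bar X$, so $H$ is finite-dimensional and hereditary. By its defining relations, $A(P)$ is the universal localisation of $H$ at the maps
$$W_j:H(q_j)\to H(p_j),$$
where $H(x_1+\dots+x_l)=x_1H\oplus\dots\oplus x_lH$.

Each $W_j$ is injective, because $\bar xH=k\bar x$ and its columns are linearly independent over $k$. Let $Q_j$ be its cokernel.

A map $Q_i\to Q_j$ lifts to matrices $\alpha,\beta$ over $k$ with $\alpha W_i=W_j\beta$. The entries of all the $W_j$ are distinct arrows. Hence $\alpha$ and $\beta$ vanish if $i\ne j$, and they are the same scalar multiple of the identity if $i=j$. So (i) applies and gives an abelian category $\mathcal T$.

The thick subcategory $\mathcal R$ generated by the $Q_j$ consists of the perfect complexes with homology in $\mathcal T$. The standard $t$-structure restricts to it, with heart $\mathcal T$. By (iii) and dévissage, the functors $-\otimes_kQ_j$ give $K_n(\mathcal R)\cong K_n(k)^r$. Since $H$ is triangular, the functors $-\otimes_k xH$ give $K_n(H)\cong K_n(k)^{X\sqcup\bar X}$.

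Apply additivity to the resolutions $0\to H(q_j)\to H(p_j)\to Q_j\to0$. It shows that the map $K_n(\mathcal R)\to K_n(H)$ is $\Delta\otimes K_n(k)$, where $\Delta:\mathbb Z^r\to\mathbb Z^{X\sqcup\bar X}$ has columns $p_j-q_j$.

By (1), $\operatorname{coker}\Delta\cong G$. Also, $\Delta$ is injective. Indeed, by (3), the square matrix of the vectors $w(v)v-a_v$ on the non-sink coordinates is strictly diagonally dominant after scaling by $h$. So these vectors are independent, and moves preserve independence.

Thus $\Delta\otimes K_n(k)$ has cokernel $G\otimes K_n(k)$ and kernel $\mathrm{Tor}_1^{\mathbb Z}(G,K_n(k))$. The exact sequence follows from (ii).

For a conical sandpile graph, $K_0(\mathcal S_k(E))\cong\mathcal G(E)$ by (2). For an arbitrary sandpile graph with sink $s$, write $\mathbb Z^{E^0}=\mathbb Zs\oplus Z_0$, where $Z_0$ consists of the vectors with coordinate sum zero. The vectors $w(v)v-a_v$ lie in $Z_0$. Deleting the $s$-coordinate identifies the quotient of $Z_0$ by these vectors with $\mathcal G(E)$. Hence $K_0(L_k(E,w))\cong\mathbb Z\oplus\mathcal G(E)$. ∎
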